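\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\hb}{\mathcal{H}(b)}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\dd}{\partial\bar\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Quasisimilarity of subnormal operators]{On the problem of quasisimilarity of subnormal operators and connections to Beurling-Carleson sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clary described in 1973 the subnormal operators which are quasisimilar to the unilateral shift. We solve the same problem with the shift replaced by any irreducible cyclic subnormal operator on the unit disk whose curvature is dominated by the reciprocal of a bounded cyclic vector. This covers the Bergman shift, and the operators which govern smooth approximations in de Branges-Rovnyak spaces. The quasisimilarity class can be read off from one scalar function, the diagonal of the reproducing kernel, and for the operators just mentioned the permitted error in this function is described by Beurling-Carleson sets. The proof rests on a Jensen formula for the kernel which requires no regularity of the underlying measure. We also show that the classification fails if no condition is placed on the curvature.
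\end{abstract}

\maketitle

\section{Introduction and the main result}

Two Hilbert space operators $S$ and $T$ are \textit{quasisimilar} if $XS = TX$ and $SY = YT$ for some injective bounded operators $X, Y$ with dense range. Every cyclic subnormal operator is unitarily equivalent to the operator $S_\mu: f(z) \mapsto zf(z)$ on $\Po^2(\mu)$, the closure of the analytic polynomials in $L^2(\mu)$, for some compactly supported measure $\mu$ in the plane (see \cite{conway}). This article is concerned with the problem of deciding when two such operators are quasisimilar.

Let $\D$ be the unit disk and $\T$ the unit circle, with normalized measures $dA$ and $dm$. We call a finite measure $\mu$ on $\conj{\D}$ \textit{admissible} if the evaluations at points of $\D$ are locally uniformly bounded on the polynomials in the norm $\|\cdot\|_\mu$ of $L^2(\mu)$, and if the resulting map from $\Po^2(\mu)$ to the analytic functions on $\D$ is injective. This is the basic case. By Thomson's theorem \cite{thomson}, a cyclic subnormal operator is the direct sum of a normal operator and of operators $\varphi(S_\mu)$, with $\mu$ admissible and $\varphi$ a conformal map.

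Our starting point is the work of Limani and Malman \cite{LM} on the de Branges-Rovnyak spaces $\hb$. For $b$ in the unit ball of $H^\infty$ and $\alpha > 0$, let
\begin{equation} \label{measure}
d\mu(b,\alpha) = (1-|z|^2)^{\alpha-1}dA + (1-|b|^2)\,dm,
\end{equation}
and let $X_{\pm\alpha}$ consist of the functions $\sum f_nz^n$ with $\sum (n+1)^{\pm\alpha}|f_n|^2 < \infty$. They proved that, for an extreme point $b$ with inner factor $\theta$, the set $X_\alpha \cap \hb$ is dense in $\hb$ exactly when $\mu(b,\alpha)$ is admissible and $\theta$ divides every Smirnov class function in the invariant subspace $[\theta]$ which it generates. Malman \cite{malman} has since made both conditions explicit, and this settles the questions left open in \cite{LM}. Both conditions are invariant under quasisimilarity, so that the approximation problem sees only the quasisimilarity class of the operator. We shall determine this class.

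For the unilateral shift the answer is a theorem of Clary \cite{clary} (see also \cite{conway}): $S_\nu$ is quasisimilar to $S_m$ if and only if $\nu$ is carried by $\conj{\D}$ and $\nu|\T = w\,dm$ with $\log w$ integrable. This covers \eqref{measure} for non-extreme $b$. Hastings \cite{hastings}, McCarthy \cite{mccarthy} and Qiu \cite{qiu} extended the theorem to finite multiplicity and to other domains. In these works the model operator acts on a space of Hardy type. No corresponding description seems to be known for extreme $b$, not even for inner $b$ and $\alpha = 1$, which is the case of the Bergman shift.

Our answer is given in terms of the reproducing kernel $k_\mu(z,\lambda)$ of $\Po^2(\mu)$, and it involves only the diagonal
\[ k_\mu(z) := k_\mu(z,z) = \sup\{ |p(z)|^2 : p \text{ a polynomial}, \ \|p\|_\mu \leq 1\}. \]
The \textit{curvature} of $S_\mu$ is the function
\[ K_\mu(z) := (1-|z|^2)^2\, \dd \log k_\mu(z). \]
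It equals $1$ for the unilateral shift and $2$ for the Bergman shift. Cowen and Douglas \cite{CD} showed that it is a complete unitary invariant. Kwon and Treil \cite{KT} found a curvature criterion for the similarity of a contraction to the backward shift, and Douglas, Kwon and Treil \cite{DKT} found one for the similarity of a hypercontraction to a backward Bergman shift (see also \cite{JS}, which includes quasi-affinity of quotient modules). Those results use that the operator is a part of a multiple of the model operator. Two subnormal operators need not be related in any such way.

We say that $S_\mu$ has \textit{tempered curvature} if $K_\mu \leq |h_0|^{-2}$ for some $h_0 \in H^\infty$ which is a cyclic vector for $S_\mu$. Bounded curvature is the special case of constant $h_0$. Our main theorem reads as follows.

\begin{thm} \label{maintheorem}
Let $\mu$ be an admissible measure such that $S_\mu$ has tempered curvature, and let $T$ be any subnormal operator. The following statements are equivalent.
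\begin{enumerate}[(i)]
\item $T$ is quasisimilar to $S_\mu$.
\item $T$ is unitarily equivalent to $S_\nu$ for an admissible measure $\nu$, and there exist a real function $u$ on $\D$ and a function $h \in H^\infty$, cyclic for $S_\mu$ and for $S_\nu$, such that
\begin{equation} \label{maincond}
(1-|z|^2)^2\, \dd u = K_\nu - K_\mu, \qquad |u| + \log K_\mu \leq \log \frac{1}{|h|^2}.
\end{equation}
\end{enumerate}
If $K_\mu$ is bounded, then the term $\log K_\mu$ may be dropped, and it suffices that $h$ is cyclic for $S_\mu$.
\end{thm}

The equation in \eqref{maincond} says that $u$ differs from $\log(k_\nu/k_\mu)$ by a harmonic function. The point of the theorem is that a pointwise comparison of the two diagonals forces a comparison of the two norms. This is false without a condition on the curvature.

\begin{thm} \label{counterexample}
There exist admissible measures $\mu$, $\nu$ with $k_\nu \leq k_\mu \leq Ck_\nu$ on $\D$, such that the only bounded operator $X$ satisfying $XS_\mu = S_\nu X$ is $X = 0$.
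\end{thm}

The article is organized in the following way. Section \ref{appsec} contains the applications to Bergman shifts and to the measures \eqref{measure}. In Section \ref{Bsec} we introduce a family of model norms, and in Sections \ref{jensensec} and \ref{normsec} we compare them with the norm of $\Po^2(\mu)$. Theorem \ref{maintheorem} is proved in Sections \ref{necsec} and \ref{suffsec}, and Theorem \ref{counterexample} in Section \ref{countersec}.

\section{Applications of the theorem} \label{appsec}

The curvature has the classical extremal description
\begin{equation} \label{extremal}
k_\mu(a)K_\mu(a) = \sup\{ (1-|a|^2)^2|f'(a)|^2 : f \in \Po^2(\mu),\ f(a) = 0,\ \|f\|_\mu \leq 1\}.
\end{equation}
Let $\phi_a(z) = (a-z)/(1-\conj{a}z)$. For $\mu = \mu(b,\alpha)$ we have $\|f\|^2_\mu \leq (1+\alpha)\|\phi_a f\|^2_\mu$. Indeed, $|\phi_a| = 1$ on $\T$, and for the area integral M\"obius invariance reduces the inequality to $a = 0$, where it is checked on monomials. By \eqref{extremal}, every admissible measure of the form \eqref{measure} therefore satisfies $K_\mu \leq 1+\alpha$. To apply Theorem \ref{maintheorem} to these measures we only need to know the bounded cyclic vectors.

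A closed set $E \subseteq \T$ is a \textit{Beurling-Carleson set} if its complementary arcs $I_j$ satisfy $\sum_j m(I_j)\log(1/m(I_j)) < \infty$. If $h$ is zero-free and $|h| \leq 1$, then $\log|h|^{-2}$ is the Poisson integral $P[\sigma]$ of a finite positive measure $\sigma$ on $\T$, and every such measure occurs. The theorem of Korenblum \cite{korenblum} and Roberts \cite{roberts} states that $h$ is cyclic in the Bergman space $X_{-\alpha}$ if and only if $\sigma$ vanishes on all Beurling-Carleson sets of Lebesgue measure zero. We obtain the counterpart of Clary's theorem for the Bergman shifts.

\begin{cor} \label{bergmancor}
Let $\alpha > 0$. A subnormal operator is quasisimilar to the shift on $X_{-\alpha}$ if and only if it is unitarily equivalent to $S_\nu$, where $\nu$ is admissible and
\[ \Big| \log\big( (1-|z|^2)^{1+\alpha}k_\nu(z) \big) - v(z) \Big| \leq P[\sigma](z), \quad z \in \D, \]
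for a harmonic function $v$ and a finite positive measure $\sigma$ which vanishes on all Beurling-Carleson sets of Lebesgue measure zero.
\end{cor}

The measure $\nu$ may well be singular, and $K_\nu$ may be unbounded. For instance, if $d\nu = dA + \sum_j j4^{-j}\delta_{1-2^{-j}}$, then multiplication by $1$ and by $1-z$ gives a quasisimilarity with the Bergman shift, while $K_\nu(1-2^{-j}) \to \infty$. So unbounded curvature has to be dealt with even in this special case.

We turn to general $b$. Say that a Beurling-Carleson set $E$, of zero or positive measure, is \textit{associated} to $b$ if $\int_E \log(1-|b|^2)\,dm > -\infty$. By \cite[Theorem A]{malman}, the measure $\mu(b,\alpha)$ is admissible if and only if $1-|b|^2$ is carried by a countable union of associated sets. In that case, by \cite[Theorem B]{malman} and its corollary, a bounded function is cyclic if and only if it is zero-free and the measure of its singular inner factor vanishes on all associated sets. Thus the sets which decide the smooth approximation problem also describe the quasisimilarity class.

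\begin{cor} \label{hbcor}
Let $\mu = \mu(b,\alpha)$ be admissible, as it is whenever $X_\alpha \cap \hb$ is dense in $\hb$. A subnormal operator is quasisimilar to $S_\mu$ if and only if it is unitarily equivalent to $S_\nu$, where $\nu$ is admissible and
\[ |\log(k_\nu/k_\mu) - v| \leq P[\sigma] \]
for a harmonic function $v$ and a finite positive measure $\sigma$ whose singular part vanishes on all Beurling-Carleson sets associated to $b$.
\end{cor}

The proof of the theorem also identifies the members of the spaces appearing in the criterion of \cite{LM}.

\begin{cor} \label{membercor}
Let $\mu = \mu(b,\alpha)$ be admissible, let $\theta$ be a singular inner function or $\theta = 1$, and let $k_{[\theta]}$ be the diagonal of the reproducing kernel of $[\theta] \subseteq \Po^2(\mu)$. An analytic function $f$ belongs to $[\theta]$ if and only if $f \in X_{-\alpha}$ and
\[ \sup_{r<1} \int_\T \frac{|f(r\zeta)|^2}{(1-r^2)\,k_{[\theta]}(r\zeta)}\,dm(\zeta) < \infty. \]
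\end{cor}

Indeed, $[\theta] = \theta\,\Po^2(|\theta|^2\mu)$, and by the argument above $|\theta|^2\mu$ is admissible with curvature at most $1+\alpha$. The corollary follows by applying \eqref{pointwise} and Proposition \ref{membership} below to this measure.

Some problems remain unsolved. When $K_\mu$ is tempered but unbounded, we do not know if the cyclicity of $h$ for $S_\nu$ follows from the other conditions in $(ii)$. Our criterion is stated in terms of $k_\nu$, and we have not converted it into a geometric condition on $\nu$. Finally, Theorem \ref{counterexample} shows that a classification of all cyclic subnormal operators needs more information than the size of the diagonal, and we have no candidate for it.

\section{$\B(\Psi)$-spaces and their comparison} \label{Bsec}

We identify a function $g$ with the measure $g\,dA$, so that $\dd\log|z|^2 = \delta_0$. We write
\[ \M(V) = \sup_{r<1}\int_\T V(r\zeta)\,dm(\zeta), \qquad A_tv(z) = \int_\T v(\phi_z(t\zeta))\,dm(\zeta). \]
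Jensen's formula for a subharmonic function $v$ then reads
\begin{equation} \label{jensen}
A_tv(z) = v(z) + \int_\D \log^+ \frac{t^2}{|\phi_z|^2}\, \dd v, \quad 0<t<1.
\end{equation}
For a continuous subharmonic function $\Psi$ on $\D$, let $\B(\Psi)$ be the space of analytic functions $f$ with
\[ \|f\|^2_\Psi := \M\big(|f|^2e^{-\Psi}\big) + \int_\D |f|^2e^{-\Psi}(1-|z|^2)\,\dd\Psi < \infty. \]
Our basic tool is a form of Uchiyama's lemma (see \cite{nikolski}).

\begin{lemma} \label{uchiyama}
Let $u \in L^1_{loc}(\D)$ satisfy $\dd u \geq p - q$, where $p, q$ are positive Radon measures on $\D$. If $V_0, V_1 \geq 0$ are continuous and $V_0 \leq e^u \leq V_1$ almost everywhere, then
\[ \int_\D V_0(1-|z|^2)\,dp \leq \int_\D V_1(1-|z|^2)\,dq + \M(V_1). \]
\end{lemma}

\begin{proof}
Let $u_\epsilon, p_\epsilon, q_\epsilon$ be the usual mollifications, and $U = e^{u_\epsilon}$. Then $\dd U \geq U(p_\epsilon - q_\epsilon)$, and Green's formula gives
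\[ \int_{|z|<r}(r^2-|z|^2)\,\dd U = r^2\int_\T U(r\zeta)\,dm - \int_{|z|<r}U\,dA \leq \int_\T U(r\zeta)\,dm. \]
The value $U(z)$ lies between the infimum of $V_0$ and the supremum of $V_1$ on the disk of radius $\epsilon$ about $z$. Let $\epsilon \to 0$, and then $r \to 1$.
\end{proof}

\begin{lemma} \label{comparison}
If $h$ is analytic and zero-free, and $|\Psi_1 - \Psi_2| \leq \log|h|^{-2}$, then $\|h^3f\|^2_{\Psi_1} \leq 2\|f\|^2_{\Psi_2}$ for all analytic $f$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{uchiyama} to $u = \log|hf|^2 + \Psi_1 - 2\Psi_2$, with $p = \dd\Psi_1$, $q = 2\dd\Psi_2$, $V_0 = |h^3f|^2e^{-\Psi_1}$ and $V_1 = |f|^2e^{-\Psi_2}$. Then add the inequality $\M(V_0) \leq \M(V_1)$.
\end{proof}

\section{A Jensen formula for the reproducing kernel} \label{jensensec}

Let $\mu$ be admissible. We shall freely use some standard facts (see \cite{conway}). The measure $\mu|\T$ is absolutely continuous. Bounded analytic functions are multipliers of $\Po^2(\mu)$, acting on $\T$ by their boundary values. The space contains $(f-f(a))/(z-a)$ whenever it contains $f$ and $a \in \D$.

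In this section and the next we write $k = k_\mu$, $K = K_\mu$, and
\[ e_a = \frac{k(\cdot,a)}{\sqrt{k(a)}}, \qquad \Phi = \Phi_\mu = \log\big((1-|z|^2)k\big), \qquad d\beta = k\,d\mu|\D. \]
Note that $|e_a|^2 \leq k$ on $\D$. Testing \eqref{extremal} on $\phi_ae_a$ gives
\begin{equation} \label{spread}
\int |\phi_a|^2|e_a|^2\,d\mu \geq 1/K(a).
\end{equation}
In particular $K \geq 1$, so $\dd\Phi = (K-1)(1-|z|^2)^{-2}$ is non-negative. For $f \in L^2(\mu)$, set
\[ P_f(z) = \int \frac{1-|z|^2}{|1-\conj{z}\zeta|^2}|f(\zeta)|^2\,d\mu(\zeta). \]
Then
\begin{equation} \label{pointwise}
\M(P_f) \leq \|f\|^2_\mu, \qquad \text{and} \qquad |f|^2e^{-\Phi} \leq P_f \ \text{ if } f \in \Po^2(\mu).
\end{equation}
The first inequality follows from Fubini's theorem, and the second from evaluating $f(\zeta)/(1-\conj{z}\zeta)$ at $\zeta = z$.

The next result says that $\Phi$ is essentially a potential of $\beta$. It holds with no assumption on the curvature. The proof is inspired by determinantal point processes, and the result may be viewed as an integrated relative of the Ward equation of random normal matrix theory \cite{AKM}.

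\begin{prop} \label{jensenprop}
There exists a subharmonic function $\psi$ on $\D$ with $\dd\psi = \beta$ and
\[ \psi(z) \leq \Phi(z) \leq A_t\psi(z) + \log t^{-2}, \quad z \in \D, \ 0<t<1. \]
\end{prop}

\begin{proof}
Assume first that $\mu = m + \eta$, with $\eta$ compactly supported in $\D$, and let $\psi(z) = \int\log|\phi_z|^2\,d\beta$. Let $T_\eta$ be the trace class operator on $H^2$ given by $\langle T_\eta f, g\rangle = \int f\conj{g}\,d\eta$. Fix $z$ with $\psi(z) > -\infty$ and set
\[ F(s) = \log\det\big(I + T_{|\phi_z|^{2s}\eta}\big), \quad 0 \leq s \leq 1. \]
In Fredholm's expansion
\[ e^{F(s)} = \sum_{n \geq 0}\frac{1}{n!}\int \det\Big[\frac{1}{1-x_i\conj{x_j}}\Big]_{i,j=1}^n \prod_{i=1}^n|\phi_z(x_i)|^{2s}\,d\eta(x_1)\cdots d\eta(x_n) \]
all determinants are non-negative, so $F$ is convex by H\"older's inequality.

If $c_z$ is the normalized Cauchy kernel, then $e^{\Phi(z)} = \langle (I+T_\eta)^{-1}c_z, c_z\rangle$. The compression of $T_\eta$ to $c_z^\perp = \phi_zH^2$ is unitarily equivalent to $T_{|\phi_z|^2\eta}$, and hence Cramer's rule gives $\Phi(z) = F(1) - F(0)$. Since $\log|\phi_z| \in L^1(\eta)$, the operator in the definition of $F$ is continuously differentiable in the trace norm, and
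\[ F'(s) = \int \big(\log|\phi_z|^2\big)\,|\phi_z|^{2s}\,k_s\,d\eta, \]
where $k_s$ is the diagonal of the kernel for the measure $m + |\phi_z|^{2s}\eta$. Here $k_0 = k$. Moreover $|\phi_z|^2k_1 = k - |e_z|^2$, because multiplication by $\phi_z$ maps $\Po^2(|\phi_z|^2\mu)$ isometrically onto $e_z^\perp$. The inequalities $F'(0) \leq F(1) - F(0) \leq F'(1)$ thus become
\[ \psi(z) \leq \Phi(z) \leq \psi(z) + \int \log\frac{1}{|\phi_z|^2}\,|e_z|^2\,d\eta. \]
The measure $|e_z|^2\eta$ has mass at most $1$ and is dominated by $\beta$. The last integral is therefore at most $\log t^{-2} + \int\log^+(t^2/|\phi_z|^2)\,d\beta$, and \eqref{jensen} gives the claim at $z$. It extends to the points where $\psi = -\infty$ by upper semicontinuity of $A_t\psi$.

For general $\mu$, let $r_j \uparrow 1$. Obtain $\mu_j$ from $\mu$ by sweeping the mass in $r_j < |z| < 1$ to $\T$ with the Poisson kernel, and adding $m/j$. For each polynomial $p$ we have $\|p\|_{\mu_j} \geq \|p\|_\mu$ and $\|p\|_{\mu_j} \to \|p\|_\mu$. Hence $k_{\mu_j} \leq k$ and $k_{\mu_j} \to k$ pointwise, and the corresponding measures $\beta_j$ converge vaguely to $\beta$.

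We have $\mu_j|\T = |O_j|^2m$ for an outer function $O_j$, and multiplication by $O_j$ maps $\Po^2(\mu_j)$ unitarily onto a space of the kind already treated. This leaves $\beta_j$ unchanged and adds a harmonic function to $\Phi_{\mu_j}$. So the proposition holds for $\mu_j$, with some function $\psi_j$. Since $\psi_j \leq \Phi$ and the numbers $A_{1/2}\psi_j(0)$ are bounded from below, a subsequence converges in $L^1_{loc}$ to a subharmonic function $\psi \leq \Phi$ with $\dd\psi = \beta$. The means $A_t$ of a subharmonic function are increasing and continuous in $t$, so $A_t\psi_j(z) \to A_t\psi(z)$ along this subsequence, and the second inequality passes to the limit.
\end{proof}

\section{Tempered curvature controls the norm} \label{normsec}

In this section we assume that $h$ is analytic and zero-free, and that
\[ W := e^H := |h|^{-2} \geq \max(K, W_0), \]
where $W_0$ is a sufficiently large absolute constant. The constants $C$ are absolute. We will show that $\Po^2(\mu)$ and $\B(\Phi)$ coincide up to fixed powers of $h$.

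Let $D_a$ be the disk with center $a$ and radius $d(a) = (1-|a|^2)W(a)^{-2}$, and let $sD_a$ be its concentric dilates. Let $\omega_a$ be the normalized area measure on $D_a$, and $x_a(z) = (z-a)/d(a)$.

\begin{lemma} \label{local}
On $10D_a$ the functions $W$, $d$ and $1-|z|^2$ are within one percent of their values at $a$, and $k/2 \leq |e_a|^2 \leq k$. Moreover,
\[ \beta(10D_a) \leq 1 - \frac{1}{2W(a)}. \]
\end{lemma}

\begin{proof}
On $10D_a$ we have $|\phi_a| \leq CW(a)^{-2}$, so $|H - H(a)| \leq CH(a)W(a)^{-2}$ by Harnack's inequality. This gives the first claim. The angle $\arccos(|e_a(z)|/\sqrt{k(z)})$ is the Fubini-Study distance between the lines spanned by $e_a$ and $e_z$, and the pull-back of this metric to $\D$ is $\sqrt{K}\,|dz|/(1-|z|^2)$. Hence the angle is at most $CW(a)^{-3/2}$, and $|e_a|^2 \geq (1-CW(a)^{-3})k$ on $10D_a$. Together with \eqref{spread}, this gives
\[ \big(1-CW(a)^{-3}\big)\beta(10D_a) \leq \int_{10D_a}|e_a|^2\,d\mu \leq 1 - W(a)^{-1} + CW(a)^{-4}. \qedhere \]
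\end{proof}

In particular, $z \in D_a$ implies $a \in 2D_z$. The averaged measure $\beta^* = \int\omega_a\,d\beta(a)$ therefore has a density, which is bounded by $Cd(z)^{-2}$. We set
\begin{equation} \label{ell}
\ell(x) = |x|^2 - 1 - \log|x|^2 \ \text{ for } |x|<1, \qquad \ell(x) = 0 \ \text{ for } |x| \geq 1.
\end{equation}

\begin{lemma} \label{psistar}
There is a continuous function $\psi^*$ with $\dd\psi^* = \beta^*$ and $|\psi^* - \Phi| \leq 5H$.
\end{lemma}

\begin{proof}
Let $\psi^*(z) = \psi(z) + \int\ell(x_a(z))\,d\beta(a)$, with $\psi$ from Proposition \ref{jensenprop}. Since $\dd(\ell \circ x_a) = \omega_a - \delta_a$, we have $\dd\psi^* = \beta^*$, and so $\psi^*$ agrees almost everywhere with a continuous function.

Put $t = W(z)^{-2}$. As functions of $a$, both $\ell(x_a(z))$ and $\log^+(t^2/|\phi_z(a)|^2)$ vanish outside $2D_z$, and they differ by at most $C$. By \eqref{jensen} and Lemma \ref{local}, we get $|\psi^*(z) - A_t\psi(z)| \leq C$ for almost every $z$. On the other hand, Proposition \ref{jensenprop} and \eqref{jensen} give
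\[ \Phi(z) - 4H(z) \leq A_t\psi(z) \leq A_t\Phi(z) \leq \Phi(z) + CW(z)t^2. \qedhere \]
\end{proof}

The next proposition is the heart of the proof. A function can hide from $\mu$ by having zeros close to where $\mu$ is concentrated. But a zero contributes a unit mass to $\dd\log|f|^2$, while by Lemma \ref{local} it conceals less than a unit mass of $\beta$. Lemma \ref{uchiyama} turns the surplus into a norm estimate. The device of correcting a weight by local potentials comes from the work of Berndtsson and Ortega-Cerd\`a \cite{BOC} on sampling sequences.

\begin{prop} \label{upper}
If $f \in \Po^2(\mu)$, then $\|h^{27}f\|_\Phi \leq C\|f\|_\mu$.
\end{prop}

\begin{proof}
By Lemmas \ref{comparison} and \ref{psistar}, it suffices to prove that $\|h^{12}f\|_{\psi^*} \leq C\|f\|_\mu$. The first term of this norm is controlled by \eqref{pointwise}, so we consider the second. Let $f \neq 0$, let $Z$ be its zero set, and put $\epsilon = \epsilon(a) = 1/(5W(a))$. By Lemma \ref{local},
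\begin{equation} \label{budget}
\int_{2D_z}(1+2\epsilon(a))\,d\beta(a) \leq 1, \quad z \in \D.
\end{equation}

To each $a \in \D$ we assign a probability measure $\pi_a$. Call $a$ \textit{hidden} if $\frac{\epsilon}{4}D_a$ meets $Z$, and in that case let $\pi_a$ be the point mass at a zero in this disk. Otherwise call $a$ \textit{visible}. Then the minimum principle for $f/e_a$ provides, on each circle $|x_a| = s$ with $0 < s \leq \epsilon/8$, a point $\lambda_a(s)$ at which
\begin{equation} \label{minimum}
|f|^2/k \leq |f/e_a|^2 \leq |f(a)|^2/k(a).
\end{equation}
For visible $a$, let $\pi_a$ be the image under $\lambda_a$ of the uniform distribution on $(0,\epsilon/8)$. The choices are Borel measurable if we take the first available zero in an enumeration of $Z$, and the available point with the least argument of $x_a$ in $[0,2\pi]$.

Define $t_a = 0$ outside $D_a$, and
\[ t_a(z) = (1+\epsilon)\big(|x_a(z)|^2-1\big) - (1+2\epsilon)\int\log\big|\phi_{x_a(\lambda)}(x_a(z))\big|^2\,d\pi_a(\lambda), \quad z \in D_a. \]
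The part of $\dd t_a$ on $\partial D_a$ has density $(1+2\epsilon)P - (1+\epsilon)$ with respect to normalized arclength, where $P$ is an average of Poisson kernels of points of modulus at most $\epsilon/4$. Since $P \geq 1-\epsilon/2$, this density is non-negative. Hence
\[ \dd t_a \geq (1+\epsilon)\omega_a - (1+2\epsilon)\pi_a. \]
We shall apply Lemma \ref{uchiyama} to
\[ u = \log|f|^2 - \psi^* - 10H + \int t_a\,d\beta(a). \]
By \eqref{budget}, the hidden points contribute to $\dd u$ a negative mass of at most $1$ at each zero of $f$, and this is cancelled by $\dd\log|f|^2$. Consequently $\dd u \geq p - q$, where
\[ p = \frac{\beta^*}{6W}, \qquad q = 2\int_{\text{visible}}\pi_a\,d\beta(a). \]

Next we estimate $u$. Let $Q(z) = \max\big(1, d(z)^2/\operatorname{dist}(z,Z)^2\big)$, let $z \in D_a$, and recall that $|\phi_y(x)| \geq |x-y|/2$. If $a$ is hidden, then $t_a(z) \leq (1+2\epsilon)\log(5Q(z))$. If $a$ is visible, then
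\[ t_a(z) \leq (1+2\epsilon)\,\frac{8}{\epsilon}\int_0^{\epsilon/8}\log\frac{4}{(|x_a(z)|-s)^2}\,ds \leq (1+2\epsilon)(2H(z)+C). \]
In both cases $t_a \geq -2$. So \eqref{budget} gives $-H \leq \int t_a\,d\beta(a) \leq \log Q + 3H$, and therefore
\[ V_0 := |f|^2e^{-\psi^*}W^{-11} \leq e^u \leq |f|^2e^{-\Phi}QW^{-2} =: V_1. \]

The function $V_1$ extends continuously to $Z$. If $Q(z) > 1$ and $\lambda \in D_z$ is the zero nearest to $z$, then the maximum principle for $f(\zeta)/\big((\zeta-\lambda)e_z(\zeta)\big)$ on $2D_z$ gives
\[ |f(z)|^2Q(z)/k(z) \leq 2\sup_{2D_z}|f|^2/k. \]
The same is trivially true if $Q(z) = 1$. Since $P_f \leq CP_f(z)$ on $2D_z$, we conclude from \eqref{pointwise} that $V_1 \leq CP_f$ and $\M(V_1) \leq C\|f\|^2_\mu$.

Finally, if $a$ is visible, then the points $\lambda_a(s)$ are at distance at least $\epsilon d(a)/8$ from $Z$, so $Q \leq CW^2$ at these points. By \eqref{minimum},
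\[ \int_\D V_1(1-|z|^2)\,dq \leq C\int_\D \frac{|f(a)|^2}{k(a)}\,d\beta(a) \leq C\|f\|^2_\mu. \]
Lemma \ref{uchiyama} now gives $\int|h^{12}f|^2e^{-\psi^*}(1-|z|^2)\,d\beta^* \leq C\|f\|^2_\mu$, as required.
\end{proof}

For the converse we must also show that a given function can be approximated by polynomials. We use the Cauchy transform of an annihilating measure, as is customary in this subject (see \cite{thomson} and \cite{ARS}).

\begin{prop} \label{membership}
If $f$ is analytic in $\D$ and
\[ \int_\D|f|^2\,d\mu + \M\big(W^4|f|^2e^{-\Phi}\big) \leq 1, \]
then $f \in \Po^2(\mu)$ and $\|f\|_\mu \leq C$. Consequently, if $f \in \B(\Phi)$, then $h^{20}f \in \Po^2(\mu)$ and $\|h^{20}f\|_\mu \leq C\|f\|_\Phi$.
\end{prop}

\begin{proof}
Let $f^\sharp(a)$ be the supremum of $|f|/\sqrt{k}$ on $\frac12D_a$. The mean value inequality for $f/e_a$ gives
\begin{equation} \label{sharp}
f^\sharp(a)^2 \leq C\int|f|^2k^{-1}\,d\omega_a.
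\end{equation}
Integrating against $\beta$, we obtain $\int_\D|f|^2d\mu \leq C\|h^{-5}f\|^2_{\psi^*} \leq C\|h^{-20}f\|^2_\Phi$. So the second statement follows from the first.

To prove the first, we must show that $|\sum c_if(z_i)| \leq C\|g\|_\mu$ for every finite sum $g = \sum\conj{c_i}\,k(\cdot,z_i)$. The measure $\gamma = \sum c_i\delta_{z_i} - \conj{g}\mu$ annihilates $\Po^2(\mu)$, and in particular the difference quotients of $e_z$. Hence, for almost every $z \in \D$,
\begin{equation} \label{cauchy}
\Gamma(z) := \int\frac{d\gamma(\zeta)}{\zeta-z} = \frac{1}{\sqrt{k(z)}}\int\frac{e_z(\zeta)}{\zeta-z}\,d\gamma(\zeta).
\end{equation}
Let $0 \leq \chi \leq 1$ be smooth, equal to $1$ for $|z| \leq 1-2\delta$ and to $0$ for $|z| \geq 1-\delta$, with $|\bar\partial\chi| \leq C/\delta$. Let $R$ be the annulus in between. By the Cauchy-Pompeiu formula $\int\chi f\,d\gamma = \int f\,\Gamma\,\bar\partial\chi\,dA$, so for small $\delta$ we have
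\[ \Big|\sum c_if(z_i)\Big| \leq \|g\|_\mu + \frac{C}{\delta}\int_R|f\,\Gamma|\,dA. \]
We estimate the last term by splitting the last integral in \eqref{cauchy} into three parts.

The point masses contribute $O(\delta^{1/2})$, since $|e_z(z_i)|^2 \leq k(z_i)$ and $|f|^2/k = (1-|z|^2)|f|^2e^{-\Phi}$.

If $\zeta \notin \frac14D_z$, then $|1-\conj{z}\zeta| \leq 5W(z)^2|z-\zeta|$. By the Cauchy-Schwarz inequality and \eqref{pointwise}, this part of $\conj{g}\mu$ contributes at most
\[ \frac{C}{\delta}\int_R W^2|f|e^{-\Phi/2}P_g^{1/2}\,dA \leq C\|g\|_\mu. \]

If $z \in R$ and $\zeta \in \frac14D_z$, then $z \in \frac12D_\zeta$ and $\zeta$ lies in the annulus $R' = \{\delta/2 < 1-|\zeta| < 3\delta\}$. We have $|e_z(\zeta)|^2 \leq k(\zeta)$ and $\int_{D_\zeta}|z-\zeta|^{-1}dA(z) \leq C\delta$. So the remaining part contributes at most
\[ C\int_{R'}f^\sharp\sqrt{k}\,|g|\,d\mu \leq C\|g\|_\mu\Big(\int_{R'}(f^\sharp)^2\,d\beta\Big)^{1/2}. \]
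By \eqref{sharp} and the bound on the density of $\beta^*$, the integral in parentheses is at most $C\M(W^4|f|^2e^{-\Phi}) \leq C$. It remains to let $\delta \to 0$.
\end{proof}

\section{Necessity of the curvature condition} \label{necsec}

The implication $(i) \implies (ii)$ of Theorem \ref{maintheorem} follows from standard arguments.

\begin{prop} \label{necessity}
Let $\mu$ be admissible, and let $T$ be a subnormal operator quasisimilar to $S_\mu$. Then $T$ is unitarily equivalent to $S_\nu$, where $\nu$ is admissible and $|h|^2k_\nu \leq k_\mu \leq k_\nu$ for a bounded cyclic vector $h$ of $S_\mu$. Every bounded cyclic vector of $S_\mu$ is cyclic for $S_\nu$.
\end{prop}

\begin{proof}
Let $X, Y$ be injective contractions with dense range such that $XS_\mu = TX$ and $S_\mu Y = YT$. The vector $X1$ is cyclic for $T$, so we may assume that $T = S_\nu$ and $X1 = 1$. With $h = Y1$, we then have $Xp = p$ and $Yp = hp$ for all polynomials $p$, and
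\[ \|hp\|_\mu \leq \|p\|_\nu \leq \|p\|_\mu. \]
It follows that $\nu$ is carried by $\conj{\D}$, that $|h| \leq 1$, and that $|h|^2k_\nu \leq k_\mu \leq k_\nu$. Since $Y$ has dense range, $h$ is cyclic for $S_\mu$ and hence zero-free. So $k_\nu$ is locally bounded, and $Yf$ is $h$ times the analytic function defined by $f$. The injectivity of $Y$ now shows that $\nu$ is admissible. The last statement holds because $X$ has dense range.
\end{proof}

Products of bounded cyclic vectors are cyclic. So if $K_\mu \leq |h_0|^{-2}$ with $h_0$ cyclic, then $(ii)$ holds with $u = \log(k_\nu/k_\mu)$ and the function $hh_0$.

\section{Sufficiency of the curvature condition} \label{suffsec}

We first construct the intertwining operators. No cyclicity is needed for this.

\begin{prop} \label{intertwine}
Let $\mu, \nu$ be admissible and satisfy \eqref{maincond} with a zero-free function $h \in H^\infty$. Write $k_\nu = |\varphi|^2e^uk_\mu$, where $\varphi$ is analytic and zero-free. There is an absolute integer $N$ such that
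\[ Xf = h^N\varphi f, \qquad Yf = h^Nf/\varphi \]
define bounded operators $X: \Po^2(\mu) \to \Po^2(\nu)$ and $Y: \Po^2(\nu) \to \Po^2(\mu)$.
\end{prop}

\begin{proof}
After multiplying $h$ by a small constant, the assumptions of Section \ref{normsec} hold for $\mu$ and $h$, and we use the notation of that section. Let $f \in \Po^2(\nu)$ satisfy $\|f\|_\nu \leq 1$ and $f(a) = 0$. By Lemma \ref{local}, we have $|f/(\varphi e_a)|^2 \leq 2e^u \leq 3W(a)$ on $D_a$. Cauchy's estimate gives
\[ |f'(a)|^2 \leq 3W(a)d(a)^{-2}|\varphi(a)|^2k_\mu(a) \leq 3W(a)^2d(a)^{-2}k_\nu(a). \]
Thus $K_\nu \leq W^7$ by \eqref{extremal}, and Section \ref{normsec} applies also to $\nu$ and $h^7$.

Multiplication by $\varphi$ maps $\B(\Phi_\mu)$ isometrically onto $\B(\Phi_\mu + \log|\varphi|^2)$, and $\Phi_\mu + \log|\varphi|^2 = \Phi_\nu - u$. We obtain $X$ by applying in turn Proposition \ref{upper} for $\mu$, Lemma \ref{comparison}, and Proposition \ref{membership} for $\nu$. Reversing the roles of the measures gives $Y$.
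\end{proof}

The operators $X$ and $Y$ are injective, they intertwine $S_\mu$ and $S_\nu$, and both of their products are multiplication by $h^{2N}$. If $h$ is cyclic for both operators, then $X$ and $Y$ have dense range. This proves the implication $(ii) \implies (i)$.

Now let $K_\mu$ be bounded. The term $\log K_\mu$ is then absorbed by a constant factor in $h$, and what remains is to transfer the cyclicity of $h$ from $S_\mu$ to $S_\nu$. We do this by taking roots of approximating functions, and for that their zeros must first be removed. The next lemma follows an idea used by Luecking \cite{luecking} in the Bergman spaces. Let $b_a$ be the Blaschke factor with zero $a$ and $b_a(0) \geq 0$.

\begin{lemma} \label{removal}
Let $\Psi$ be smooth, with $0 \leq (1-|z|^2)^2\dd\Psi \leq C_0$. If $F \in \B(\Psi)$ is divisible by $b_{a_1}\cdots b_{a_n}$, then
\[ \widetilde{F} = F\prod_{i=1}^n\frac{\exp(b_{a_i}-1)}{b_{a_i}} \]
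satisfies $\|\widetilde{F}\|_\Psi \leq C\|F\|_\Psi$, where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Let $V = |F|^2e^{-\Psi}$, $\widetilde{V} = |\widetilde{F}|^2e^{-\Psi}$ and $d\Lambda = (1-|z|^2)^{-2}dA$. For $|x|<1$, the function \eqref{ell} satisfies
\[ \log|e^{x-1}/x|^2 \leq \ell(x) = \int_0^1\log^+(t^2/|x|^2)\,2t\,dt, \]
and $\int\ell\,d\Lambda < \infty$. We apply \eqref{jensen} to $\log|F|^2$ and to $\Psi$, integrate in $t$, and then use the concavity of the logarithm. This gives
\[ \log\widetilde{V}(z) \leq \int_0^1A_t(\log V)(z)\,2t\,dt + C \leq \log\int_0^1A_tV(z)(1-t^2)^2\,2t\,dt + C. \]
In other words,
\[ \widetilde{V}(z) \leq C\int_\D V(\zeta)\big(1-|\phi_z(\zeta)|^2\big)^4\,d\Lambda(\zeta). \]
The operator on the right commutes with rotations and maps constants to constants, so $\M(\widetilde{V}) \leq C\M(V)$.

Next, let $\ell_1(x) = \ell(x) - \frac12(1-|x|^2)^2$, so that $\dd\ell_1 = 2(1-|x|^2)^3\Lambda - \delta_0$ in $\D$. The function $\Psi_1(\zeta) = \Psi(\zeta) + \int\ell_1(\phi_z(\zeta))\,\dd\Psi(z)$ is continuous, differs from $\Psi$ by at most $C$, and satisfies
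\[ \dd\Psi_1(\zeta) = 2\Big(\int_\D\big(1-|\phi_z(\zeta)|^2\big)^3\,\dd\Psi(z)\Big)\,d\Lambda(\zeta). \]
Since $(1-|z|^2)(1-|\phi_z(\zeta)|^2) \leq 4(1-|\zeta|^2)$, Fubini's theorem and Lemma \ref{comparison} give
\[ \int_\D\widetilde{V}(1-|z|^2)\,\dd\Psi \leq C\|F\|^2_{\Psi_1} \leq C\|F\|^2_\Psi. \qedhere \]
\end{proof}

\begin{prop}
In the setting of Proposition \ref{intertwine}, assume that $K_\mu$ is bounded and that $h$ is cyclic for $S_\mu$. Then $h$ is cyclic for $S_\nu$.
\end{prop}

\begin{proof}
Section \ref{normsec}, applied with a constant function, shows that $\Po^2(\mu) = \B(\Phi_\mu)$ with equivalent norms. Fix a positive integer $M$. Since $h^M\Po^2(\mu)$ is dense in $\Po^2(\mu)$, the function $h^{2N} = X(Y1)$ lies in the closure of $h^M\Po^2(\nu)$. Choose polynomials $q_n$ with $h^Mq_n \to h^{2N}$ in $\Po^2(\nu)$. The functions $F_n = Y(h^Mq_n)$ are bounded in $\B(\Phi_\mu)$ and converge locally uniformly to a zero-free function. So their zeros, which are those of $q_n$ in $\D$, eventually leave every compact set.

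By the curvature bound,
\[ \int_\T\log|F_n(r\zeta)|^2\,dm \leq C + \int_\T\Phi_\mu(r\zeta)\,dm \leq C\log\frac{e}{1-r}. \]
Jensen's formula shows that, for large $n$, the function $F_n$ has at most $C(1-r)^{-1}\log(e/(1-r))$ zeros in $|z|<r$. Thus $\sum(1-|a|)^{3/2} \leq C$, summing over the zeros of $F_n$, and consequently $\sum(1-|a|)^2 \to 0$ as $n \to \infty$.

Remove all these zeros as in Lemma \ref{removal}. On compact sets $\exp(b_a-1)/b_a = 1 + O((1-|a|)^2)$ as $|a| \to 1$, so $\widetilde{F}_n/F_n \to 1$ locally uniformly. Therefore the functions
\[ G_n = X\widetilde{F}_n = h^{2N+M}\,\widetilde{q}_n \]
are bounded in $\Po^2(\nu)$ and converge locally uniformly to $h^{4N}$. Here $\widetilde{q}_n \in H^\infty$ is zero-free.

Let $s = 1/(2N+M)$. Suitable branches of $G_n^s$ converge pointwise to $h^{4Ns}$. They belong to $hH^\infty$, and they are bounded in $\Po^2(\nu)$ since $|G_n|^{2s} \leq 1+|G_n|^2$. So they converge weakly, and $h^{4Ns}$ lies in the invariant subspace $[h] \subseteq \Po^2(\nu)$. Letting $M \to \infty$, we conclude in the same way that $1 \in [h]$.
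\end{proof}

This finishes the proof of Theorem \ref{maintheorem}.

\section{Failure of the classification for general curvature} \label{countersec}

We prove Theorem \ref{counterexample} by planting finite-dimensional examples at a sequence of points in $\D$. Let $\Po_n$ be the space of polynomials of degree less than $n$.

\begin{lemma} \label{finite}
There is an absolute constant $C$ such that for each $L \geq 1$ there exist $n$ and finitely supported measures $\sigma, \tau$ in $\mathbb{C}$ with the following properties.
\begin{enumerate}[(a)]
\item $\|\cdot\|_\sigma$ is a norm on $\Po_n$, and $C\|p\|^2_\tau \geq L\|p\|^2_\sigma$ for some non-zero $p \in \Po_n$.
\item The diagonals $k_\sigma$ and $k_{\sigma+\tau}$ of the reproducing kernels of $\Po_n$ in the norms $\|\cdot\|_\sigma$ and $\|\cdot\|_{\sigma+\tau}$ satisfy $k_\sigma \leq Ck_{\sigma+\tau}$ on $\mathbb{C}$.
\end{enumerate}
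\end{lemma}

\begin{proof}
Let $c(z,x) = \sqrt{(1+|z|^2)(1+|x|^2)}/(z-x)$, so that $1/|c|$ is the chordal metric. All distances below refer to this metric. For small $\eta$, let $x_1, \ldots, x_n \in \mathbb{C}$ be a maximal $\eta$-separated set, so that $n \simeq \eta^{-2}$. Let $y_i \in \mathbb{C}$ be at distance $\eta/3$ from $x_i$. The formula
\[ \frac{\sqrt{1+|z|^2}\;p(z)}{\prod_j(z-x_j)} = \sum_j\xi_j\,c(z,x_j) \]
identifies $p \in \Po_n$ with $\xi \in \mathbb{C}^n$, and $\xi_j$ is a fixed multiple of $p(x_j)$. So there are measures $\sigma$ on $\{x_j\}$ and $\tau$ on $\{y_i\}$ with
\[ \|p\|^2_\sigma = \sum_j|\xi_j|^2, \qquad \|p\|^2_\tau = \frac{L}{n^2}\sum_i\Big|\sum_j\xi_j\,c(y_i,x_j)\Big|^2. \]

For (a), take $\xi_j = 1$ if $|x_j| < 1/4$, and $\xi_j = 0$ otherwise. The inner sum then has real part at least $n/C$ for each of the $\simeq n$ indices $i$ with $|y_i-1| < 1/4$.

For (b), by continuity we may assume that $z \notin \{x_j\}$. We have $\sum_j|c(z,x_j)|^2 \geq C^{-1}n\log(1/\eta)$, and the terms with $|c(z,x_j)| \leq L$ contribute at most $nL^2$. If $\eta$ is small, the set $J$ of the remaining indices carries half of the sum. Take $\xi_j = \conj{c(z,x_j)}$ for $j \in J$, and $\xi_j = 0$ otherwise. Then $|p(z)|^2 \geq \frac12k_\sigma(z)\|p\|^2_\sigma$. By separation, the matrix $|c(y_i,x_j)|$, $j \in J$, has row sums at most $Cn/L$ and column sums at most $Cn$. Schur's test gives $\|p\|_\tau \leq C\|p\|_\sigma$, and (b) follows.
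\end{proof}

\begin{proof}[Proof of Theorem \ref{counterexample}]
Choose points $a_j$ with $0 < |a_j| \uparrow 1$ strictly, such that every point of $\T$ is a non-tangential limit point of $\{a_j\}$. Choose radii $r_j \uparrow 1$ and closed disks $\Delta_j \subset \{r_{j-1} < |z| < r_j\}$ with centers $a_j$ and radii at most $(1-|a_j|)/2$. Let $n_j$ be given by Lemma \ref{finite} with $L = j$. Let $G$ be analytic in $\D$, with zeros of order $n_j$ at $a_j$ and no other zeros. Fix $\epsilon_j > 0$ with $\sum\epsilon_j\int_{\Delta_j}|G|^2dA \leq 1$, and set
\[ d\mu_0 = \sum_j\epsilon_j\,dA|\Delta_j + v\,dA. \]
Here $0 < v \leq 1$ is a continuous function with $\int|G|^2v\,dA \leq 1$. It will be chosen last, and no other choice depends on it.

Let $J_jf \in \Po_{n_j}$ be the Taylor polynomial of $f$ at $a_j$. For $p \in \Po_{n_j}$, let $R_jp$ be the unique function in $G(z-a_j)^{-n_j}\Po_{n_j}$ with $J_jR_jp = p$. Obtain $\sigma_j, \tau_j$ by pushing the measures of Lemma \ref{finite} forward under $z \mapsto a_j + tz$ and multiplying them by $t^{1-2n_j}$. This preserves (a) and (b). As $t \to 0$, any fixed norm on $\Po_{n_j}$ is $O(t^{1/2})\|\cdot\|_{\sigma_j}$, and $\int|z-a_j|^{2n_j}d(\sigma_j+\tau_j) = O(t)$. So for a sufficiently small $t = t_j$ these measures live in $\Delta_j$, and for all $p \in \Po_{n_j}$ and all analytic $f$ we have
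\begin{gather}
\|R_jp\|_{\mu_0} \leq 2^{-j}\|p\|_{\sigma_j}, \qquad |R_jp - p1_{\Delta_j}| \leq 2^{-j}\|p\|_{\sigma_j}|G| \ \text{ on } \D, \label{plant} \\
\|f - J_jf\|_{\sigma_j+\tau_j} \leq 2^{-j}\|f\|_{\mu_0}. \notag
\end{gather}
With $\mu_1 = \mu_0 + \sum\sigma_j$ and $\nu_1 = \mu_1 + \sum\tau_j$, it follows that
\begin{equation} \label{norms}
\|f\|^2_{\mu_1} \simeq \|f\|^2_{\mu_0} + \sum_j\|J_jf\|^2_{\sigma_j}, \qquad \|f\|^2_{\nu_1} \simeq \|f\|^2_{\mu_0} + \sum_j\|J_jf\|^2_{\sigma_j+\tau_j}.
\end{equation}

These measures may be infinite, so we need a cyclic vector. Let $G^*(z) = 1 + \sum|G_n||z|^n$, where $G_n$ are the Taylor coefficients of $G$. Let $m_j \geq 1$ be a bound for $\int_{\Delta_j}(G^*)^2d\nu_1$ which is independent of $v$. By Runge's theorem we can choose inductively polynomials $g_j$ with $|g_j| \leq 2^{-j}$ for $|z| \leq r_{j-1}$, and
\[ |\exp(g_i + \dots + g_j)|^2 \leq 2^{-j}/m_j \quad \text{on } \Delta_j, \quad i \leq j. \]
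The functions $O_i = \exp\sum_{j \geq i}g_j$ tend to $1$ locally uniformly, and $|O_i| \leq e$ on every $\Delta_j$. We now choose $v$ so small that $\int(G^*)^2\sup_i|O_i|^2\,v\,dA < \infty$.

The measures $\mu = |O_1|^2\mu_1$ and $\nu = |O_1|^2\nu_1$ are finite and admissible. Consider the spaces
\[ \h_1 = O_1\Po^2(\mu) \subset L^2(\mu_1), \qquad \h_2 = O_1\Po^2(\nu) \subset L^2(\nu_1). \]
By dominated convergence of the Taylor series of $G$, we have $O_1G \in \h_2$. Since $O_i/O_1$ is bounded, also $O_iG \in \h_2$. Now $G \in L^2(\nu_1)$ by \eqref{norms}, and dominated convergence gives $G \in \h_2$. Dividing out zeros, we see that all functions $R_jp$ belong to $\h_2 \subseteq \h_1$.

Clearly $k_\nu \leq k_\mu$. For the converse, let $\kappa(z)$ be the norm of the evaluation at $z$ on $\h_2$. Let $f$ be $O_1$ times a polynomial, with $\|f\|_{\mu_1} \leq 1$, and put $p_j = J_jf$. By \eqref{plant} and \eqref{norms}, the series in $g = f - \sum R_jp_j$ converges in $\h_2$, all $J_jg$ vanish, and $\|g\|_{\nu_1} \leq C$. Hence
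\[ |f(z)| \leq |g(z)| + C|G(z)| + \sum_j|p_j(z)|1_{\Delta_j}(z) \leq C\kappa(z) + \sum_j|p_j(z)|1_{\Delta_j}(z). \]
If $z \in \Delta_j$, then (b) provides $q \in \Po_{n_j}$ with $q(z) = p_j(z)$ and $\|q\|_{\sigma_j+\tau_j} \leq C$. Therefore $|p_j(z)| \leq |R_jq(z)| + C|G(z)| \leq C\kappa(z)$. This proves that $k_\mu \leq Ck_\nu$.

Finally, an operator $X$ with $XS_\mu = S_\nu X$ is multiplication by $\varphi = X1$. This function is bounded, because $|\varphi|^2k_\mu \leq \|X\|^2k_\nu$. By (a), there are functions $f_j \in R_j\Po_{n_j}$ with $\|f_j\|_{\mu_1} \leq C$ and $\|f_j\|_{\tau_j} \to \infty$. Since $\|\varphi f_j\|_{\tau_j} \leq C\|X\|$, we get $\min_{\Delta_j}|\varphi| \to 0$. So the non-tangential limits of $\varphi$ vanish almost everywhere on $\T$, and $X = 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS}
{\sc A.~Aleman, S.~Richter, and C.~Sundberg}, {\em Nontangential limits in $\Po^t(\mu)$-spaces and the index of invariant subspaces}, Ann. of Math., 169 (2009), pp.~449--490.

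\bibitem{AKM}
{\sc Y.~Ameur, N.-G. Kang, and N.~Makarov}, {\em Rescaling Ward identities in the random normal matrix model}, arXiv:1410.4132.

\bibitem{BOC}
{\sc B.~Berndtsson and J.~Ortega-Cerd\`a}, {\em On interpolation and sampling in Hilbert spaces of analytic functions}, J. Reine Angew. Math., 464 (1995), pp.~109--128.

\bibitem{clary}
{\sc W.~S. Clary}, {\em Quasisimilarity and subnormal operators}, Ph.D. thesis, University of Michigan, 1973.

\bibitem{conway}
{\sc J.~B. Conway}, {\em The theory of subnormal operators}, vol.~36 of Mathematical Surveys and Monographs, American Mathematical Society, 1991.

\bibitem{CD}
{\sc M.~J. Cowen and R.~G. Douglas}, {\em Complex geometry and operator theory}, Acta Math., 141 (1978), pp.~187--261.

\bibitem{DKT}
{\sc R.~G. Douglas, H.-K. Kwon, and S.~Treil}, {\em Similarity of operators in the Bergman space setting}, arXiv:1203.4983.

\bibitem{hastings}
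{\sc W.~W. Hastings}, {\em Subnormal operators quasisimilar to an isometry}, Trans. Amer. Math. Soc., 256 (1979), pp.~145--161.

\bibitem{JS}
{\sc K.~Ji and J.~Sarkar}, {\em Similarity of quotient Hilbert modules in the Cowen-Douglas class}, arXiv:1212.2707.

\bibitem{korenblum}
{\sc B.~Korenblum}, {\em Cyclic elements in some spaces of analytic functions}, Bull. Amer. Math. Soc., 5 (1981), pp.~317--318.

\bibitem{KT}
{\sc H.-K. Kwon and S.~Treil}, {\em Similarity of operators and geometry of eigenvector bundles}, Publ. Mat., 53 (2009), pp.~417--438.

\bibitem{LM}
{\sc A.~Limani and B.~Malman}, {\em On the problem of smooth approximations in de Branges-Rovnyak spaces and connections to subnormal operators}, arXiv:2108.08629.

\bibitem{luecking}
{\sc D.~H. Luecking}, {\em Zero sequences for Bergman spaces}, Complex Variables Theory Appl., 30 (1996), pp.~345--362.

\bibitem{malman}
{\sc B.~Malman}, {\em Weighted Korenblum-Roberts theory}, arXiv:2503.20054.

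\bibitem{mccarthy}
{\sc J.~E. McCarthy}, {\em Quasisimilarity of rationally cyclic subnormal operators}, J. Operator Theory, 24 (1990), pp.~105--116.

\bibitem{nikolski}
{\sc N.~K. Nikolski}, {\em Treatise on the shift operator}, Springer-Verlag, Berlin, 1986.

\bibitem{qiu}
{\sc J.~Z. Qiu}, {\em Equivalence classes of subnormal operators}, J. Operator Theory, 32 (1994), pp.~47--75.

\bibitem{roberts}
{\sc J.~W. Roberts}, {\em Cyclic inner functions in the Bergman spaces and weak outer functions in $H^p$, $0<p<1$}, Illinois J. Math., 29 (1985), pp.~25--38.

\bibitem{thomson}
{\sc J.~E. Thomson}, {\em Approximation in the mean by polynomials}, Ann. of Math., 133 (1991), pp.~477--507.

\end{thebibliography}

\end{document}
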